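\documentclass[journal]{IEEEtran}
\usepackage{cite}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}
\newtheorem{corollary}{Corollary}
\newtheorem{assumption}{Assumption}
\newtheorem{example}{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\I}{{\mathcal{I}}}
\newcommand{\J}{{\mathcal{J}}}
\newcommand{\K}{{\mathcal{K}}}
\newcommand{\PP}{{\mathcal{P}}}
\newcommand{\LL}{{\mathcal{L}}}
\newcommand{\BNLP}{{\mathrm{BNLP}}}
\newcommand{\dist}{\operatorname{dist}}
\allowdisplaybreaks

\begin{document}
\title{Second-Order Real-Time Tracking Across Solution Jumps of Arbitrary Size in Hybrid Model Predictive Control}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Real-time model predictive control (MPC) of hybrid systems has to follow the discontinuous solutions of a parametric mathematical program with complementarity constraints (MPCC).
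The known error bound for this task requires small jumps, and it contains the jump size, so it does not vanish under faster sampling.
This paper removes both limitations.
We assume that every parameter in a compact set has one local minimizer satisfying the usual first- and second-order regularity conditions.
Our scheme solves two quadratic programs with complementarity constraints (QPCCs) per sample and uses a coarse guess whose accuracy is independent of the sampling rate.
For parameter steps of size $\Delta$, its distance to a strict local minimizer is $O(\Delta^2)$ at every sample after an initial transient, whatever the size and number of the jumps.
This order is optimal for feedback by one QPCC, while the existing real-time iterations can diverge under the same assumption.
If the global minimizers are regular, a second scheme also tracks the globally optimal cost up to $O(\Delta^2)$, which leads to a closed-loop stability result.
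\end{abstract}

\begin{IEEEkeywords}
Predictive control, hybrid systems, complementarity constraints, parametric optimization.
\end{IEEEkeywords}

\section{Introduction}\label{sec:intro}
\IEEEPARstart{R}{eal-time} algorithms for model predictive control (MPC) spend a fixed amount of computation on each new state estimate $x_k$.
For smooth systems, the real-time iteration (RTI) solves one quadratic program (QP) per sample~\cite{Diehl2005}.
Along a strongly regular solution path, and with exact Hessians, its error is of second order in the parameter steps $\Delta_k:=\|x_k-x_{k-1}\|$, cf.~\cite{Zavala2010,TranDinh2012}.
For hybrid systems in complementarity form, the optimal control problem is a mathematical program with complementarity constraints (MPCC).
Its solution paths can end, and the controller must then jump to another one.

Jumps are a classical topic of parametric optimization~\cite{Guddat1990}, and path-following methods that trace the branches of an MPCC are given in~\cite{Kungurtsev2019}.
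The closest work to ours is by Nurkanovi\'c, Pozharskiy and Diehl~\cite{NPD2026}.
Their hybrid RTI (HyRTI) solves one quadratic program with complementarity constraints (QPCC) per sample, i.e., it takes one step of the sequential QPCC (SQPCC) method~\cite{Scholtes2004,Nurkanovic2026}.
Their advanced-step variant (HyAS-RTI) takes further steps between samples.
For the error $e_k$ with respect to a selected solution, \cite[Theorem~5]{NPD2026} states a bound of the form
\begin{align}\label{eq:old}
e_{k+1}\le \alpha e_k+C\big(e_k^2+\alpha\Delta_{k+1}+\Delta_{k+1}^2\big)+\alpha\delta_k+C\delta_k^2,
\end{align}
where $\alpha<1$ reflects the Hessian error and $\delta_k$ is the size of the jump.
Besides regularity of the solutions, that theorem assumes a uniform SQPCC convergence radius, at most one jump per sample, and jumps smaller than this radius.
However, jump sizes are a property of the problem.
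Faster sampling does not bring them below the radius, and it does not reduce the last two terms of~\eqref{eq:old}.
We are not aware of a bound without these terms at a fixed cost per sample.

This paper shows that the smooth error order can be attained across all jumps.
The reason is hysteresis: a regular solution persists under small parameter changes, so the target of a jump exists before the jump becomes necessary, and it can be computed ahead of time.
The main difficulty is that jumps of all small sizes can accumulate at a single regular solution.
We therefore prepare for jumps on all scales at once.

\paragraph{Contributions}
The results are the following.
\begin{itemize}
\item Theorem~\ref{th:step} gives a computable error bound for the set of MPCC solutions, and a rule for selecting a QPCC solution that reduces this bound quadratically.
The constants are uniform in the parameter, and no strict complementarity is needed.
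\item Theorem~\ref{th:main}, our main result, replaces~\eqref{eq:old} by
\[
\|z^k-\bar z^k\|\le C(\kappa^k\eta_k+\eta_k^2).
\]
Here $\bar z^k$ is a strict local minimizer at $x_k$ with its multipliers, $\kappa^k$ is the Hessian error, and $\eta_k=\max(\Delta_k,\frac45\eta_{k-1})$.
The three additional hypotheses behind~\eqref{eq:old} are dropped.
The scheme solves two QPCCs per sample, as does the cheapest HyAS-RTI.
It chooses $\bar z^k$ itself, and it uses a guess of fixed accuracy, which Proposition~\ref{prop:guess} supplies offline or online.
\item A new scheme is necessary: under our assumptions, HyRTI and HyAS-RTI can diverge at every sampling rate (Proposition~\ref{prop:diverge}).
Moreover, the order two is optimal, and neither regularity condition can be omitted (Proposition~\ref{prop:lower}).
\item If the global minimizers are regular, Theorem~\ref{th:global} gives the same bound for a minimizer whose cost is within $C\eta_k^2$ of the global optimum.
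Corollary~\ref{cor:stab} deduces exponential closed-loop stability from a nominal decrease condition.
\end{itemize}

\paragraph{Outline}
Secs.~\ref{sec:problem} and~\ref{sec:prelim} state the problem and the background.
Sec.~\ref{sec:param} studies the solution set, and Sec.~\ref{sec:path} a single SQPCC step.
Sec.~\ref{sec:mpc} presents the two algorithms and the lower bounds, and Sec.~\ref{sec:conclusion} discusses limitations.

\paragraph{Notation}
The symbol $\|\cdot\|$ denotes the maximum norm and its induced matrix norm.
Balls and distances refer to it unless a subscript indicates otherwise.
Gradients are transposed Jacobians.
The letter $C$ stands for constants that may change from line to line but never depend on $k$ or on the parameter sequence.

\section{Problem formulation}\label{sec:problem}
As in~\cite[Sec.~II]{NPD2026}, we write the discrete-time hybrid optimal control problem with initial state $x$ as
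\begin{equation}\label{eq:mpcc}
\begin{aligned}
\min_{w\in\R^n}\ f(w)\quad\mathrm{s.t.}\quad &h(w)+Mx=0,\quad g(w)\le0,\\
&0\le G(w)\perp H(w)\ge0,
\end{aligned}
\end{equation}
with $m$ complementarity pairs.
All functions have locally Lipschitz second derivatives, and $x$ ranges over a compact set $X$.
The optimal value is $V(x)$.
We collect the constraints in
\[
c(w,x):=(h(w)+Mx,\,g(w),\,-G(w),\,-H(w))
\]
and their multipliers in $y=(\lambda,\mu,\xi,\nu)$.
We set $z=(w,y)$ and $\LL=f+y^\top c$.
The derivatives of $\LL$ in $w$ do not depend on $x$.

A \emph{regular solution} is an S-stationary point $z$ that satisfies MPCC--LICQ and MPCC--SSOSC, as recalled in Sec.~\ref{sec:prelim}.
We use the same name for its primal part $w$.
These are the regularity conditions of~\cite{NPD2026}.

\begin{assumption}\label{as:local}
For every $x\in X$, problem~\eqref{eq:mpcc} has at least one regular solution.
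\end{assumption}
Nothing is required of the other stationary points.
For statements about global optimality we use a stronger condition.
\begin{assumption}\label{as:global}
For every $x\in X$, problem~\eqref{eq:mpcc} has a global minimizer.
All global minimizers for $x\in X$ are regular, and they form a bounded set.
\end{assumption}

\section{Preliminaries on MPCCs}\label{sec:prelim}
\subsection{Branches, residuals and regularity}
For $\I\subseteq\{1,\dots,m\}$, the branch nonlinear program $\BNLP_\I$ replaces the complementarity constraints by $G_i=0$, $H_i\ge0$ for $i\in\I$, and by $G_i\ge0$, $H_i=0$ for $i\notin\I$.
We write $\I^{(i)}$ for the branch that differs from $\I$ only in pair $i$.
For feasible $w$, let $\PP(w)$ be the set of branches containing $w$, and let $\I_{00}(w):=\{i\mid G_i(w)=H_i(w)=0\}$.

The residual $\Phi_\I(z,x)$ consists of $\nabla_w\LL(z)$, of $-c_j$ for each equality of $\BNLP_\I$, and of $\min(y_j,-c_j)$ for each inequality.
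It vanishes exactly at the Karush--Kuhn--Tucker (KKT) points of $\BNLP_\I$.
We define
\begin{align*}
R(z,x)&:=\min\nolimits_\I\|\Phi_\I(z,x)\|,\\
b_i(w)&:=\max(|G_i(w)|,|H_i(w)|),\\
v_i(z)&:=\max(0,-\xi_i,-\nu_i).
\end{align*}
These functions are locally Lipschitz, and the minimum in $R$ can be taken pair by pair.
A point $z$ is \emph{S-stationary} if $R(z,x)=0$ and $v_i(z)=0$ whenever $b_i(w)=0$.
It is then a KKT point of every branch in $\PP(w)$.

The linear independence constraint qualification (LICQ) asks that the vanishing components of $c$ have independent gradients.
The strong second-order sufficient condition (SSOSC) asks that $\nabla^2_{ww}\LL$ be positive definite on the subspace orthogonal to the gradients of all equalities and of all inequalities with positive multipliers.
MPCC--LICQ and MPCC--SSOSC mean that these conditions hold for every branch in $\PP(w)$.
Hence, a regular solution is a strict local minimizer of~\eqref{eq:mpcc}.

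\subsection{Stability of branch solutions}
We use Robinson's theorem in the following form.
\begin{theorem}[Theorems 2.1 and 4.1, \cite{Robinson1980}]\label{th:rob}
Let the functions of a nonlinear program, and their first two derivatives in $w$, be continuous in $(w,p)$, where $p$ is a parameter.
Let LICQ and SSOSC hold at a KKT point $\bar z$ for $\bar p$.
Then there is $\gamma>0$ such that every sufficiently small ball $U$ around $\bar z$ contains exactly one KKT point $z(p)$ for all $p$ near $\bar p$.
Moreover, $z(p)\to\bar z$ as $p\to\bar p$, and the KKT residual $\Phi$ satisfies
\begin{align}\label{eq:eb}
\|z-z(p)\|\le\gamma\|\Phi(z,p)\|\quad\text{for all }z\in U.
\end{align}
\end{theorem}
Estimate~\eqref{eq:eb} follows from the Lipschitz estimate in~\cite{Robinson1980}, because $z-\Phi(z,p)$ solves the KKT generalized equation with a right-hand side of size $O(\|\Phi(z,p)\|)$.
By~\eqref{eq:eb}, the branch solutions of~\eqref{eq:mpcc} are Lipschitz in $x$ with constant $\gamma\|M\|$.

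\subsection{The QPCC subproblem}
For a point $z$ and a symmetric matrix $Q$, the SQPCC subproblem in $\Delta w=w'-w$ is
\begin{equation}\label{eq:qpcc}
\begin{aligned}
\min_{w'}\ \ &\nabla f^\top\Delta w+\tfrac12\Delta w^\top Q\Delta w\\
\mathrm{s.t.}\ \ &h+\nabla h^\top\Delta w+Mx=0,\quad g+\nabla g^\top\Delta w\le0,\\
&0\le G+\nabla G^\top\Delta w\perp H+\nabla H^\top\Delta w\ge0,
\end{aligned}
\end{equation}
with all functions evaluated at $w$.
Its \emph{Hessian error} is $\kappa:=\|Q-\nabla^2_{ww}\LL(z)\|$, and $Q$ may be indefinite.

We view~\eqref{eq:qpcc} as an MPCC with parameter $(w,Q,x)$.
A regular solution $\bar z$ of~\eqref{eq:mpcc} at $\bar x$ is also a regular solution of~\eqref{eq:qpcc} at $(\bar w,\nabla^2_{ww}\LL(\bar z),\bar x)$.
We mark the functions $\Phi_\I$ and $b_i$ of the QPCC by a tilde.
On bounded sets, Taylor's theorem gives
\begin{equation}\label{eq:taylor}
\begin{aligned}
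\|\tilde\Phi_\I(z')-\Phi_\I(z',x)\|&\le\kappa\|z'-z\|+C\|z'-z\|^2,\\
|\tilde b_i(w')-b_i(w')|&\le C\|w'-w\|^2.
\end{aligned}
\end{equation}

\section{On the solution set of parametric MPCCs}\label{sec:param}
\subsection{Jumps near a regular solution}
A two-parameter version of~\cite[Example~10]{Scheel2000} shows that jumps cannot be avoided by localization.
\begin{example}[Jumps on all scales]\label{ex:scales}
Minimize $(w_1-w_3)^2+(w_2-w_4)^2$ subject to $(w_3,w_4)=x$ and $0\le w_1\perp w_2\ge0$.
The S-stationary values of $(w_1,w_2)$ are $(x_1,0)$ if $x_1>0$, $(0,x_2)$ if $x_2>0$, and $(0,0)$ if $x\le0$.
All are regular.
On the segment from $x=(\varepsilon,0)$ to $x=(0,\varepsilon)$, a selection must start on the first family and end on the second.
It therefore has a jump of size between $\varepsilon/2$ and $\varepsilon$, for every $\varepsilon>0$.
\end{example}
In particular, the continuous local selection asserted in~\cite[Theorem~3(b)]{NPD2026} need not exist for vector parameters, and we do not use it.
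A second obstacle is that limits of S-stationary points need not be S-stationary.
We work with a closed condition, analogous to $L$-stationarity in sparse optimization~\cite{Beck2013}.

\begin{definition}
A point $z$ is $\rho$-stationary at $x$ if $R(z,x)=0$ and $v_i(z)\le\rho\,b_i(w)$ for all $i$.
\end{definition}
A point is S-stationary if and only if it is $\rho$-stationary for some $\rho$.
The next lemma shows that switching pair $i$ lowers the cost if $v_i/b_i$ is large.
We apply it to both~\eqref{eq:mpcc} and~\eqref{eq:qpcc}.

\begin{lemma}\label{lem:flip}
Let an MPCC depend on $p$ as in Theorem~\ref{th:rob}, and let $\bar z$ be a regular solution at $\bar p$.
For $\I\in\PP(\bar w)$, let $z^\I(p)$ be the branch solution from Theorem~\ref{th:rob} and $V_\I(p)$ its cost.
There are $C_0,t_0>0$ such that the following holds for $p$ near $\bar p$, with $b=b_i$ and $v=v_i$ evaluated at $z^\I(p)$.
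\begin{enumerate}[(a)]
\item Every S-stationary point near $\bar z$ is regular and is one of the points $z^\I(p)$.
\item If $i\in\I_{00}(\bar w)$, then $b\le t_0/2$.
If also $v>0$ and $0<t\le t_0$, there is a feasible $w'$ with $\|w'-w^\I(p)\|\le C_0(t+b)$ and
\begin{align}\label{eq:flip}
V_{\I^{(i)}}(p)\le f(w',p)\le V_\I(p)-vt+C_0(t+b)^2.
\end{align}
\item We have $v\le4C_0b$ if $i\notin\I_{00}(\bar w)$, and also if $i\in\I_{00}(\bar w)$ and $V_\I(p)\le V_{\I^{(i)}}(p)$.
\end{enumerate}
\end{lemma}
\textit{Proof.}
Let $\A$ index the components of $c$ that vanish at $(\bar w,\bar p)$.
Nearby, the other components stay negative and $\nabla c_\A$ keeps full column rank.
Thus, a nearby S-stationary point $z$ satisfies MPCC--LICQ and $\PP(w)\subseteq\PP(\bar w)$, and it equals $z^\I(p)$ for $\I\in\PP(w)$.
Positive multipliers stay positive.
The subspace in the SSOSC at $z$ is therefore contained in the one defined by the constraints used at $\bar z$.
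The latter varies continuously by LICQ, so the SSOSC persists.
This proves (a).

For (b), fix a closed ball around $\bar w$ on which $\bar w$ is the unique minimizer of each branch in $\PP(\bar w)$ at $\bar p$.
For $p$ near $\bar p$, each such branch has minimizers over this ball, with cost at most $V_\I(p)$.
As $p\to\bar p$, their limit points are feasible with cost at most $f(\bar w,\bar p)$, so they converge to $\bar w$.
By LICQ, they are KKT points whose multipliers converge to $\bar y$.
Hence they equal $w^\I(p)$, i.e., $V_\I(p)$ is the minimum of the branch over the fixed ball.

Clearly, $b\to0$ as $p\to\bar p$.
By symmetry, assume $i\in\I$, and write $(w,y)=z^\I(p)$.
Then $G_i(w)=0$, $H_i(w)=b$, $\nu_ib=0$ and $\xi_i=-v$.
Since $\nabla c_\A$ has full rank, the inverse function theorem gives $w'$ with $\|w'-w\|\le C(t+b)$, $G_i(w')=t$, $H_i(w')=0$, and all other components of $c_\A$ unchanged.
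For small $t_0$, this point is feasible for $\I^{(i)}$ and lies in the fixed ball, which gives the left inequality in~\eqref{eq:flip}.
The multipliers outside $\A$ vanish, so
\[
f(w')-f(w)=\LL(w',y)-\LL(w,y)+\xi_it-\nu_ib.
\]
As $\nabla_w\LL(w,y)=0$, the right inequality follows.

For (c), if $i\notin\I_{00}(\bar w)$, then $b$ is bounded away from zero and $v$ is bounded, so it suffices to enlarge $C_0$.
Otherwise, take $t=b$ in~\eqref{eq:flip} if $b>0$, and let $t\downarrow0$ if $b=0$.
\qed

\subsection{Computing guesses of fixed accuracy}
\begin{definition}
A reference set is a compact set $\K$ of pairs $(x,z)$ such that $z$ is a regular, $\rho$-stationary solution at $x$, with one $\rho$ for all of $\K$.
A point $\hat z$ is an $\varepsilon$-guess at $x$ if $\dist((x,\hat z),\K)\le\varepsilon$.
\end{definition}
Write the constraints of~\eqref{eq:mpcc} as $c(w,x)\in\mathcal D$, where $\mathcal D$ is a finite union of polyhedra.
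For a fixed $\pi>0$, let $\varphi_x(w):=f(w)+\pi\dist_1(c(w,x),\mathcal D)$ be the $\ell_1$ penalty function.

\begin{proposition}\label{prop:guess}
In each case below there is a reference set $\K$ such that, for every $\varepsilon>0$, the stated procedure yields an $\varepsilon$-guess at every $x\in X$.
The table, the tolerance and the number of steps depend on $\varepsilon$ but not on $x$.
\begin{enumerate}[(a)]
\item Under Assumption~\ref{as:local}: a look-up in a finite table.
\item Under Assumption~\ref{as:global}: a global solve, to a fixed tolerance in feasibility and cost, over a compact box containing the global minimizers.
Here $\K$ consists of all global solutions.
\item Let $W$ be a compact box.
Suppose that, for $x\in X$, every $w\in W$ at which $\varphi_x$ has no first-order descent direction within $W$ is a regular solution in the interior of $W$.
Then a fixed number of elastic QPCC steps suffices, from any start in $W$.
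\end{enumerate}
\end{proposition}
\textit{Proof.}
For (a), take a regular solution at $\bar x\in X$ and a closed ball around $\bar x$ on which Lemma~\ref{lem:flip} holds.
At each $x$ in this ball, a branch solution of least cost is $4C_0$-stationary by Lemma~\ref{lem:flip}(c).
The $4C_0$-stationary branch solutions over the ball form a compact set, and they are regular by Lemma~\ref{lem:flip}(a).
Finitely many balls cover $X$, and we let $\K$ be the union of the corresponding sets.
The table stores one element of $\K$ for each point of a finite $\varepsilon$-net of $X$.

For (b) and (c), we first make a general observation.
Let $\mathcal W$ be a compact set of pairs $(x,w)$ with $w$ regular at $x$.
Suppose that
\begin{align}\label{eq:prox}
f(w')\ge f(w)-C\|w'-w\|^2
\end{align}
for all $w'$ that are feasible at $x$ and within a fixed distance of $w$.
Following~\cite{Glad1979}, let $\hat y(w,x)$ minimize $\|\nabla_w\LL\|_2^2+\sum_j(y_jc_j)^2$.
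By MPCC--LICQ, this minimizer is unique and continuous near $\mathcal W$, and on $\mathcal W$ it is the multiplier.
Appending it gives a compact set $\K$, which we cover by finitely many small neighborhoods from Lemma~\ref{lem:flip}.
In each of them, \eqref{eq:prox} and~\eqref{eq:flip} with $t=b_i$ give $v_i\le Cb_i$ for $i\in\I_{00}(\bar w)$ with $b_i>0$.
The other pairs are covered by S-stationarity and Lemma~\ref{lem:flip}(c).
Thus, $\K$ is a reference set, and it suffices to approximate $\mathcal W$.

In case (b), Theorem~\ref{th:rob} at a global minimizer shows that $V$ is upper semicontinuous on $X$.
Hence, every limit of pairs $(x,w)$ with tolerances tending to zero belongs to the graph $\mathcal W$ of the global minimizers.
This proves that $\mathcal W$ is compact and that a uniform tolerance exists.
Inequality~\eqref{eq:prox} is immediate.

In case (c), we use the prox-linear method~\cite{Lewis2016}.
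Let $\hat\varphi$ be obtained from $\varphi_x$ by linearizing $f$ and $c$ at $w$.
Choose $\beta>0$ such that $|\hat\varphi(w')-\varphi_x(w')|\le\beta\|w'-w\|_2^2$ for all $w,w'\in W$.
A step takes a global minimizer $w^+$ of $\hat\varphi(w')+2\beta\|w'-w\|_2^2$ over $W$, which is a QPCC after adding slacks.
For all $w'\in W$ it satisfies
\begin{align}\label{eq:descent}
\varphi_x(w^+)+\beta\|w^+-w\|_2^2\le\varphi_x(w')+3\beta\|w'-w\|_2^2.
\end{align}
Taking $w'=w$ shows that the shortest of $N$ steps has length at most $C/\sqrt N$, and we return its starting point.
Let $\mathcal W$ be the compact set of $(x,w)\in X\times W$ for which~\eqref{eq:descent} holds with $w^+=w$ and all $w'\in W$.
Its points have no descent direction, so they are regular, interior to $W$, and satisfy~\eqref{eq:prox}.
By~\eqref{eq:descent}, every limit of pairs $(x,w)$ with step lengths tending to zero lies in $\mathcal W$.
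Hence, a uniform $N$ exists.
\qed

We will use one value of $\varepsilon$, independent of the sampling rate.
An $\varepsilon/2$-guess remains an $\varepsilon$-guess until the state has moved by $\varepsilon/2$.
If $\Delta_k\le\Delta$, each call of (b) or (c) can therefore be spread over $\lfloor\varepsilon/(4\Delta)\rfloor$ samples, and its cost per sample tends to zero with $\Delta$.

\section{Path-following via certified SQPCC steps}\label{sec:path}
\subsection{An example of divergence}
We first show that the restriction on the jumps in~\cite{NPD2026} cannot be removed by a better analysis of the same iterations.
We add one nonlinear equation to~\cite[Example~3]{NPD2026}.
With $\phi(t):=t/\sqrt{1+t^2}$ and $X=[-2,2]$, consider
\begin{equation}\label{eq:bad}
\begin{aligned}
\min_{w\in\R^4}\ \ &(w_1-w_4-1)^2+(w_2+w_4-1)^2\\
\mathrm{s.t.}\ \ &w_4=x,\quad\phi(w_3)=\tfrac45(w_1-w_2-w_4),\\
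&0\le w_1\perp w_2\ge0.
\end{aligned}
\end{equation}

\begin{proposition}\label{prop:diverge}
Problem~\eqref{eq:bad} satisfies Assumptions~\ref{as:local} and~\ref{as:global}.
Start at its solution for $x_0=-2$, and take one or more full exact-Hessian SQPCC steps per sample, with any choice of S-stationary QPCC points.
If some $x_k\ge1$, then $|w_3^k|\to\infty$.
\end{proposition}
\textit{Proof.}
Since $\phi'>0$, stationarity in $w_3$ forces the multiplier of the nonlinear equation to vanish.
Thus, the S-stationary values of $(w_1,w_2,w_3)$ are $(0,1-x,-\frac43)$ for $x<1$ and $(1+x,0,\frac43)$ for $x>-1$.
They are regular.
They include the global minimizers, since they give the minimizers of the problem without the nonlinear equation.

By induction, the same multiplier vanishes in every QPCC.
Hence, each QPCC returns one of these two values of $(w_1,w_2)$.
It updates $t=w_3$ by a Newton step for $\phi(t)=\frac45\sigma$, where $\sigma=-1$ for the first value and $\sigma=1$ for the second:
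\[
t^+=-t^3+\tfrac45\sigma(1+t^2)^{3/2}.
\]
We have $t=-\frac43$ until the first step with $\sigma=1$, which occurs at the latest when $x_k\ge1$.
This step gives $t^+=\frac{164}{27}>6$.
For $|t|\ge6$ we have $(1+t^2)^{3/2}\le1.05|t|^3$, so $|t^+|\ge0.16|t|^3\ge5|t|$ for either sign $\sigma$.
\qed

\subsection{Error analysis of one step}
A small residual $R$ does not imply that a solution is nearby, because the current path may just have ended.
We need a stronger certificate that is also reproduced by an SQPCC step.
Fix constants $\rho,\Lambda>0$ and an integer $K\ge3$, and set $B:=K^{m+1}$.

\begin{definition}\label{def:cert}
For $r>0$, a point $z$ is $r$-certified at $x$ if $R(z,x)\le r$ and every pair $i$ satisfies at least one of
\begin{subequations}
\begin{align}
v_i(z)&\le\rho\,b_i(w)+r,\label{eq:c1}\\
v_i(z)&\le(\rho+1)\,b_i(w)-Br.\label{eq:c2}
\end{align}
\end{subequations}
\end{definition}
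The reserve $Br$ in~\eqref{eq:c2} absorbs all later, smaller steps, so that $\rho$ need not grow from step to step.

The $m+1$ intervals $(\theta,K\theta]$ with $\theta\in\{r,Kr,\dots,K^mr\}$ are disjoint, so one of them contains none of the numbers $b_i(w)$.
Let $\theta$ be the smallest such value.
We call pair $i$ \emph{small} if $b_i(w)\le\theta$, and \emph{large} if $b_i(w)>K\theta$.
Residual-dependent thresholds are familiar from active-set identification~\cite{Facchinei1998}.
Here, the gap ensures that switching small pairs cannot make a large pair degenerate.

\begin{definition}\label{def:step}
An $r$-step from $z$ at $x$ is any S-stationary point $z^+$ of the QPCC~\eqref{eq:qpcc} such that $\|z^+-z\|\le\Lambda\theta$, and $v_i(z^+)\le\rho\,\tilde b_i(w^+)$ for all small pairs $i$.
\end{definition}

\begin{theorem}[Certified SQPCC step]\label{th:step}
Let $\K$ be a reference set.
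There are $\bar d,\rho_*>0$ such that for every $\rho\ge\rho_*$ there are positive constants $\Lambda,K,\bar r,\bar\kappa,C_1$ with the following property.
Let $z$ be $r$-certified at $x$, with $r\le\bar r$ and $\dist((x,z),\K)\le\bar d$, and let $\kappa\le\bar\kappa$.
Then:
\begin{enumerate}[(a)]
\item there is a regular solution at $x$ within distance $Br$ of $z$;
\item an $r$-step from $z$ at $x$ exists;
\item every $r$-step satisfies $\|z^+-z\|\le Br$ and
\begin{align}\label{eq:e}
R(z^+,x)\le e:=C_1(\kappa r+r^2)\le r/(2B),
\end{align}
and it is $r'$-certified at $x$ for every $r'\in[e,r/B]$.
\end{enumerate}
\end{theorem}
\textit{Proof.}
At each $(\bar x,\bar z)\in\K$, apply Theorem~\ref{th:rob} and Lemma~\ref{lem:flip} to~\eqref{eq:mpcc} and to~\eqref{eq:qpcc}.
Their conclusions hold for $(x,z)$ in a ball around $(\bar x,\bar z)$ and for small $\kappa$.
Shrink the ball so that the positive components of $G(\bar w)$ and $H(\bar w)$ stay above its radius.
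Finitely many of the half-size balls cover $\K$.
Let $\bar d$ be the least of their radii, and let $\gamma$ and $\rho_*$ be the largest of the associated constants $\gamma$ and $4C_0$.
The given $(x,z)$ then lies in one of the full-size balls, with center $(\bar x,\bar z)$.

Let $\ell\ge1$ be a common Lipschitz constant of all $b_i$ and $\tilde b_i$ on a ball containing the $2\bar d$-neighborhood of $\K$.
Choose
\begin{align}\label{eq:const}
\Lambda:=\gamma(\rho+2),\quad K\ge(\rho+2)\ell\Lambda+2,\quad B\bar r<\bar d.
\end{align}
In particular, $\Lambda\theta\le K\theta\le Br<\bar d$.

\textbf{Admissible branches.}
Take $\I$ with $\|\Phi_\I(z,x)\|\le r$, and call $\J$ admissible if it agrees with $\I$ on the large pairs.
If $H_i(\bar w)>0$, then $H_i(w)\ge\bar d>Br$.
Hence $i$ is large, and $i\in\I$, since otherwise $|H_i(w)|\le r$.
The case $G_i(\bar w)>0$ is symmetric.
Thus, all small pairs belong to $\I_{00}(\bar w)$, and all admissible branches belong to $\PP(\bar w)$.

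For a small pair, either inequality in Definition~\ref{def:cert} gives $v_i(z)\le(\rho+2)\theta$.
On any branch, its two residual components are at most $\max(b_i,v_i)$ in absolute value.
Therefore, every admissible $\J$ satisfies
\[
\|\tilde\Phi_\J(z)\|=\|\Phi_\J(z,x)\|\le(\rho+2)\theta.
\]
By~\eqref{eq:eb}, its branch solutions for~\eqref{eq:mpcc} and for~\eqref{eq:qpcc} both lie within $\Lambda\theta$ of $z$.

\textbf{Parts (a) and (b).}
For either problem, take an admissible branch solution of least cost.
Switching a small pair preserves admissibility, so Lemma~\ref{lem:flip}(c) gives $v_i\le\rho b_i$, respectively $v_i\le\rho\tilde b_i$, for the small pairs.
For the large pairs, $b_i$, respectively $\tilde b_i$, exceeds $K\theta-\ell\Lambda\theta>0$.
The point is therefore S-stationary.
For~\eqref{eq:mpcc} it is regular by Lemma~\ref{lem:flip}(a), and for~\eqref{eq:qpcc} it is an $r$-step.

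\textbf{Part (c).}
Every $r$-step has $\|z^+-z\|\le\Lambda\theta\le Br$.
For sufficiently large $C_1$, \eqref{eq:taylor} gives $R(z^+,x)\le e$, and $v_i(z^+)\le\rho b_i(w^+)+e$ for the small pairs.
These pairs thus satisfy~\eqref{eq:c1} for all $r'\ge e$.
We decrease $\bar r$ and $\bar\kappa$ so that $C_1(\bar\kappa+\bar r)\le1/(2B)$.

For a large pair, let $\chi:=v_i-(\rho+1)b_i$.
By~\eqref{eq:const},
\[
\chi(z^+)\le\chi(z)+(\rho+2)\ell\Lambda\theta\le\chi(z)+(K-2)\theta.
\]
If~\eqref{eq:c1} holds at $z$, then $\chi(z)\le r-b_i(w)\le(1-K)\theta$.
If~\eqref{eq:c2} holds, then $\chi(z)\le-Br\le-K\theta$.
In both cases $\chi(z^+)\le-\theta\le-r$, which gives~\eqref{eq:c2} at $z^+$ for all $r'\le r/B$.
\qed

An $r$-step solves the same QPCC as HyRTI, and its two extra conditions can be checked directly.
Global optimality is not required.
One may start on branch $\I$ and switch any small pair that violates Definition~\ref{def:step}.
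By Lemma~\ref{lem:flip}(c), each switch strictly lowers the QP cost, so this search terminates.

\section{Real-time algorithms without a jump error}\label{sec:mpc}
Refining a guess by Theorem~\ref{th:step} anew at every sample would take a number of steps that grows with the sampling rate.
We now share this work between samples.
Each sample has a \emph{feedback phase}, which starts when $x_k$ arrives, followed by a \emph{preparation phase} for the next sample.
Errors are measured by the fading maximum of the parameter steps,
\begin{align}\label{eq:eta}
\eta_k:=\max(\Delta_k,\,q\,\eta_{k-1}),\qquad k\ge1,
\end{align}
with $q\in(0,1)$ and $\eta_0>0$.

\subsection{The hybrid multiscale RTI (HyMS-RTI)}
The scheme stores points $\zeta^0,\zeta^1,\dots$ of increasing accuracy.
Level $j$ has accuracy $r_j$ and is renewed after a travel of order $\tau_j$, where
\[
r_j:=r_0B^{-j},\qquad\tau_j:=r_j/(6+6\|M\|).
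\]
Working at several rates is in the spirit of multi-level iterations~\cite{Bock2007}, where the levels update different parts of one QP.
Here, the levels are separate points, which may lie on different solution paths.

Set $q:=4/5$, $\eta_0:=\bar\Delta:=\tau_0/3$, and $s_k:=\eta_1+\dots+\eta_k$, with $s_0=0$.
At sample $k\ge1$, the point $\zeta^0$ is any $\varepsilon_0$-guess at $x_k$, and the computations are as follows.
\begin{itemize}
\item[] \textbf{Feedback phase:}
Let $j\ge0$ be the largest index with $\tau_j\ge3\eta_k$.
Return an $r_j$-step $z^k$ from $\zeta^j$ at $x_k$.
\item[] \textbf{Preparation phase:}
Let $j\ge1$ be the smallest index such that $(s_{k-1},s_k]$ contains an integer multiple of $\tau_j$.
If $\eta_k<\tau_j$, overwrite $\zeta^j$ by an $r_{j-1}$-step from $\zeta^{j-1}$ at $x_k$, and evaluate the QPCC data at the new $\zeta^j$.
\end{itemize}
Apart from the guess, a sample costs at most two QPCCs and one linearization.
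Only the $O(\log(\tau_0/\eta_k))$ levels with $\tau_j>\eta_k$ are accessed.
No prediction of the state is used.

\begin{theorem}[Tracking across arbitrary jumps]\label{th:main}
Let Assumption~\ref{as:local} hold, and let $\K$ be a reference set from Proposition~\ref{prop:guess}.
There are positive constants $\rho,\Lambda,K,r_0,\varepsilon_0,\bar\kappa,C$ such that the following holds for every sequence $\{x_k\}\subset X$ with $\Delta_k\le\bar\Delta$.
If all Hessian errors are at most $\bar\kappa$, then HyMS-RTI is well defined, for any choice of guesses and steps.
For every $k\ge1$, there is a regular solution $\bar z^k$ at $x_k$ with
\begin{align}\label{eq:main}
\|z^k-\bar z^k\|\le C\big(\kappa^k\eta_k+\eta_k^2\big),
\end{align}
where $\kappa^k$ is the Hessian error of the feedback QPCC.
In particular, if $\kappa^k=0$ and all steps are at most $\Delta$, the error is at most $C\max(\Delta,q^k\bar\Delta)^2$.
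\end{theorem}
\textit{Proof.}
Take $\rho\ge\rho_*$ such that all points of $\K$ are $\rho$-stationary, and take the constants of Theorem~\ref{th:step}.
Choose $r_0\le\min(\bar r,\bar d/(4B))$.
Since $B\ge3$,
\[
d_j:=r_0+2B(r_0+\dots+r_{j-1})\le4Br_0\le\bar d.
\]
Call $\zeta^j$ \emph{valid at $x$} if it is $r_j$-certified at $x$ and $\dist((x,\zeta^j),\K)\le d_j$.
As $R$, $b_i$ and $v_i$ are locally Lipschitz, there is $\varepsilon_0\le r_0$ for which every $\varepsilon_0$-guess is $r_0$-certified through~\eqref{eq:c1}.
Hence, $\zeta^0$ is always valid at $x_k$.

\textbf{Step 1: lifetime of a level.}
Suppose that $\zeta^j$ is computed at sample $l$ from a point $\zeta^{j-1}$ that is valid at $x_l$.
By Theorem~\ref{th:step}(c), it is $r_j$-certified at $x_l$, and $R(\zeta^j,x_l)\le r_j/2$.
Let $\|x-x_l\|\le3\tau_j$.
Conditions~\eqref{eq:c1} and~\eqref{eq:c2} do not involve $x$, and
\begin{align*}
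R(\zeta^j,x)&\le r_j/2+3\|M\|\tau_j\le r_j,\\
\dist((x,\zeta^j),\K)&\le d_{j-1}+Br_{j-1}+3\tau_j\le d_j.
\end{align*}
Thus, $\zeta^j$ is valid at every such $x$.

\textbf{Step 2: levels are renewed in time.}
Let $j\ge1$ and $\eta_k\le\tau_j/2$.
We claim that the schedule overwrites $\zeta^j$ at some sample $l\in\{1,\dots,k\}$ with $s_k-s_l<2\tau_j$.

By~\eqref{eq:eta}, $\eta_{i-1}\le\eta_i+\eta_i/4$.
Summation gives $\eta_l\le\eta_k+(s_k-s_l)/4$ for $0\le l\le k$, and therefore
\begin{align}\label{eq:slow}
s_k-s_l<2\tau_j\quad\Longrightarrow\quad\eta_l<\tau_j.
\end{align}
Since $\eta_0=\tau_0/3\ge\tau_j$, it follows that $s_k\ge2\tau_j$.
The interval $(s_k-2\tau_j,s_k]$ thus contains two consecutive positive multiples of $\tau_j$.
One of them, $\hat s$, is not a multiple of $\tau_{j-1}=B\tau_j$.
Take $l$ with $\hat s\in(s_{l-1},s_l]$.
Then $s_k-s_l<2\tau_j$, and $\eta_l<\tau_j$ by~\eqref{eq:slow}.
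Hence, $\hat s$ is the only multiple of $\tau_j$ in $(s_{l-1},s_l]$, and this interval contains no multiple of $\tau_i$ for $i<j$.
The preparation phase at sample $l$ therefore selects and overwrites level $j$.

\textbf{Step 3: every level is valid when it is read.}
We use induction on $k$.
Suppose a step is taken from $\zeta^j$, with $j\ge1$, at sample $k$.
Then $\tau_j\ge3\eta_k$.
In the feedback phase this holds by definition, and in the preparation phase it follows from $\tau_j=B\tau_{j+1}>3\eta_k$.
Hence, $\eta_{k-1}\le\frac54\eta_k\le\tau_j/2$.
By Step 2, the last sample $l\le k-1$ at which $\zeta^j$ was overwritten exists and satisfies
\[
\|x_k-x_l\|\le s_k-s_l<2\tau_j+\eta_k\le3\tau_j.
\]
At that sample, $\zeta^{j-1}$ was valid by induction.
Step 1 shows that $\zeta^j$ is valid at $x_k$, and the required step exists by Theorem~\ref{th:step}(b).

\textbf{Step 4: the feedback error.}
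Let $j$ be the feedback level.
Its maximality gives $\tau_j<3B\eta_k$, so $r_j\le C\eta_k$.
By Theorem~\ref{th:step}(c), $z^k$ is $e$-certified at $x_k$ with $e=C_1(\kappa^kr_j+r_j^2)\le\bar r$.
Moreover, $\dist((x_k,z^k),\K)\le d_j+Br_j\le\bar d$.
Theorem~\ref{th:step}(a), applied to $z^k$, gives a regular solution within distance $Be$.
This proves~\eqref{eq:main}.
\qed

The bound also holds at the samples where the output jumps.
A new solution path enters at a coarse level and is refined while the finer levels still serve the old one.
By the time it reaches the feedback level, it is already accurate.

\subsection{The hybrid global RTI (HyG-RTI)}
Ideal MPC uses a global minimizer, whereas Theorem~\ref{th:main} tracks local ones.
We close this gap by following several branches in parallel, as in~\cite{Kungurtsev2019}, but updating only one of them per sample.
The price is an offline list of branches, which may be long but does not depend on the sampling rate.

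Let Assumption~\ref{as:global} hold, and let $\K$ be the set from Proposition~\ref{prop:guess}(b), with $\bar d$ from Theorem~\ref{th:step}.
Near a point $(x^a,z^a)\in\K$, denote the branch solutions by $z^{a,\I}(x)$, for $\I\in\PP(w^a)$.
A \emph{branch step} from $z$ is the solution $z^+$ of branch $\I$ of~\eqref{eq:qpcc} given by Theorem~\ref{th:rob}, with $\kappa=0$.
By~\eqref{eq:eb} and~\eqref{eq:taylor},
\[
\|z^+-z^{a,\I}(x)\|\le\gamma\|\tilde\Phi_\I(z^{a,\I}(x))\|\le C\|z-z^{a,\I}(x)\|^2.
\]
Hence, we can choose closed balls $U^a$ around $z^a$ and $X^a$ around $x^a$, of radius at most $\bar d/2$, on which Lemma~\ref{lem:flip} holds and branch steps reduce the error by a factor of four.
We shrink $X^a$ so that all $z^{a,\I}(x)$ lie in the half-size version of $U^a$.
Branch steps then stay in $U^a$.
We keep finitely many $a$ such that the half-size versions of $X^a\times U^a$ cover $\K$.

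The scheme stores one point $\zeta^{a,\I}\in U^a$ for each of the resulting $N$ entries $(a,\I)$.
Let $[x]_a$ be the componentwise projection of $x$ onto $X^a$.
In~\eqref{eq:eta}, set $q:=2^{-1/N}$, and let $\eta_0$ be an upper bound on the initial errors $\|\zeta^{a,\I}-z^{a,\I}([x_0]_a)\|$.
Entries are compared by the augmented Lagrangian~\cite{Rockafellar1974}
\[
A_\I(z,x):=f(w)+\tfrac12\|\Pi_\I(y+c(w,x))\|_2^2-\tfrac12\|y\|_2^2,
\]
where $\Pi_\I$ takes the positive part of the components that belong to inequalities of $\BNLP_\I$.
Evaluating $A_\I$ at a new $x$ needs only stored function values.
\begin{itemize}
\item[] \textbf{Feedback phase:}
Among the entries with $x_k\in X^a$, select one that minimizes $A_\I(\zeta^{a,\I},x_k)$.
Return an $r$-step $z^k$ from it at $x_k$, with $r=C_2\eta_k$.
\item[] \textbf{Preparation phase:}
Update the next entry in cyclic order by one branch step at the parameter $[x_k]_a$.
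\end{itemize}
A sample costs one QPCC, one QP and one linearization.

\begin{theorem}[Tracking the global optimum]\label{th:global}
Under Assumption~\ref{as:global}, there are positive constants $\rho,\Lambda,K,C_2,\bar\Delta,\bar\kappa,C$ with the following property.
If $\{x_k\}\subset X$, $\eta_0\le\bar\Delta$, $\Delta_k\le\bar\Delta$ and $\kappa^k\le\bar\kappa$, then HyG-RTI is well defined.
For every $k\ge0$, there is a regular solution $\bar z^k$ at $x_k$ that satisfies~\eqref{eq:main} and
\begin{align}\label{eq:value}
f(\bar w^k)\le V(x_k)+C\eta_k^2.
\end{align}
\end{theorem}
\textit{Proof.}
Fix an entry, and let $e_k$ be its distance to $z^{a,\I}([x_k]_a)$ in feedback phase $k$.
This target is Lipschitz in $x_k$, with a constant $\gamma'$ common to all entries.
The entry is updated once in any $N$ samples, and $\eta_l\le2\eta_k$ for $k-N\le l\le k$.
Hence, $e_k\le(2+2N\gamma')\eta_k$ for $k<N$, and
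\[
e_k\le\tfrac14e_{k-N}+2N\gamma'\eta_k\qquad\text{for }k\ge N.
\]
By induction, $e_k\le(2+4N\gamma')\eta_k$ for all $k$.

The function $A_\I$ has a locally Lipschitz gradient in $z$.
At a KKT point of $\BNLP_\I$ we have $\Pi_\I(y+c)=y$, so this gradient vanishes and $A_\I=f$.
For $x_k\in X^a$, it follows that
\[
|A_\I(\zeta^{a,\I},x_k)-f(w^{a,\I}(x_k))|\le C\eta_k^2.
\]
By the covering property and Lemma~\ref{lem:flip}(a), one of these branch solutions is a global minimizer.
Thus, the branch solution $z^*$ of the selected entry has $f(w^*)\le V(x_k)+C\eta_k^2$.

Let $C_0$ be the largest and $t_0$ the smallest of the constants from Lemma~\ref{lem:flip} over all $a$, and require $\bar\Delta\le t_0/2$.
For $i\in\I_{00}(w^a)$ with $v_i(z^*)>0$, use~\eqref{eq:flip} with $t=b_i(w^*)+\eta_k$.
Since $f(w')\ge V(x_k)$, we obtain $v_i(z^*)\,t\le C\eta_k^2+4C_0t^2$, and so
\[
v_i(z^*)\le4C_0b_i(w^*)+C\eta_k.
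\]
By Lemma~\ref{lem:flip}(c), this holds for the other pairs too.
Set $\rho:=\max(\rho_*,4C_0)$.
The selected point is within $C\eta_k$ of $z^*$, so it is $C_2\eta_k$-certified through~\eqref{eq:c1} for a suitable $C_2$.
Require also $C_2\bar\Delta\le\min(\bar r,\bar d/(2B))$.
Then Theorem~\ref{th:step} applies to the selected point and to $z^k$.
As in Step 4 above, it gives~\eqref{eq:main}, and also $\|\bar z^k-z^*\|\le C\eta_k$.

Finally, $\nabla_w\LL(z^*)=0$ and $y^{*\top}c(w^*,x_k)=0$ imply
\[
f(\bar w^k)-f(w^*)\le C\eta_k^2-\textstyle\sum_jy^*_j\,c_j(\bar w^k,x_k).
\]
If a term of the sum is nonzero, complementary slackness gives $\bar y^k_j=0$ and $c_j(w^*,x_k)=0$.
Both factors of that term are then $O(\eta_k)$, which proves~\eqref{eq:value}.
\qed

The stability proof of~\cite{Zanelli2021} for smooth RTI assumes a Lipschitz solution map.
Theorem~\ref{th:global} lets us adapt its Lyapunov argument to discontinuous solutions.
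As there, the optimization problem is fixed and the sampling time $T$ varies.
Let $u(w)$ extract the first control from $w$, and let the closed loop be $x_{k+1}=\psi_T(x_k,u(w^k))$.

\begin{corollary}\label{cor:stab}
Let Assumption~\ref{as:global} hold, and let $\{x\in X\mid V(x)\le\bar V\}$ lie in the interior of $X$.
Suppose there are $a_1,a_2,a_3,L>0$ such that, for all $x\in X$ and all small $T$:
\begin{enumerate}[(i)]
\item $a_1\|x\|^2\le V(x)\le a_2\|x\|^2$;
\item $\|\psi_T(x,u)-x\|\le LT(\|x\|+\|u\|)$, and $\psi_T(x,\cdot)$ is $L$-Lipschitz;
\item every regular solution $w$ at $x$ with $f(w)\le\bar V$ satisfies
\[
V(\psi_T(x,u(w)))\le f(w)-a_3T(\|x\|^2+\|u(w)\|^2).
\]
\end{enumerate}
Then there are $D,a_4>0$ such that, for small $T$, HyG-RTI with exact Hessians makes $E_k:=V(x_k)+D\eta_k^2$ satisfy $E_{k+1}\le(1-a_4T)E_k$ for all $k$, provided that $E_0\le\bar V$ and $\eta_0\le\bar\Delta$.
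In particular, the state and the numerical error decay exponentially.
\end{corollary}
\textit{Proof.}
Each global minimizer continues as a feasible Lipschitz branch solution over a parameter ball of uniform radius.
Since $V$ is bounded, it is therefore Lipschitz on $X$.
We take $D$ at least as large as the constant in~\eqref{eq:value}.
Suppose that $E_k\le\bar V$ and $\eta_l\le\bar\Delta$ for $l\le k$, so that $f(\bar w^k)\le\bar V$.
The points $w^k$ and $\bar w^k$ are uniformly bounded.
For small $T$, both of their controls thus lead to states in $X$, and $\Delta_{k+1}\le\bar\Delta$.
With $S_k:=\|x_k\|^2+\|u(\bar w^k)\|^2$, conditions (ii), (iii) and Theorem~\ref{th:global} give
\begin{align*}
V(x_{k+1})&\le V(x_k)+C_3\eta_k^2-a_3TS_k,\\
\eta_{k+1}^2&\le q^2\eta_k^2+C_3T^2(S_k+\eta_k^2),
\end{align*}
with $C_3$ independent of $T$ and $D$.
For $D\ge3C_3/(1-q^2)$ and small $T$, we obtain $E_{k+1}\le E_k-C_3\eta_k^2-\frac12a_3TS_k$.
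Condition (i) and induction complete the proof.
\qed

Condition (iii) is a nominal decrease condition on the MPC design, and it does not involve the numerical method.

\subsection{Optimality of the error order}
A prepared QPCC with nonsingular KKT systems has one affine solution map in $x$ per active set.
Its output is thus the value of one of $P\le2^{m_g+2m}$ affine maps, where $m_g$ is the number of inequalities in $g$.
No amount of preparation can improve the order of such a feedback.

\begin{proposition}\label{prop:lower}
Let $X=[-1,1]$, $x_{k-1}=0$ and $0<\Delta\le1$.
Suppose that $w^k$ is the value at $x_k$ of one of $P$ affine maps, all fixed before $x_k$ is known.
The worst-case error over $|x_k|\le\Delta$ is at least:
\begin{enumerate}[(a)]
\item $\Delta^2/(2P^2)$, for a problem that satisfies Assumption~\ref{as:global};
\item $c_P\Delta^{1/3}$, with $c_P>0$ depending only on $P$, for a problem that violates only LICQ, and for one that violates only SSOSC, at the single parameter $x=0$.
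\end{enumerate}
\end{proposition}
\textit{Proof.}
For (a), take $f=0$ and the constraints $w_1=x$, $w_2=w_1^2$.
Among the $2P+1$ parameters $j\Delta/P$, $|j|\le P$, three points $t_1<t_2<t_3$ use the same affine map.
The second divided difference of the error in $w_2$ has absolute value one.
Hence, one of the three errors is at least $(t_2-t_1)(t_3-t_2)/2\ge\Delta^2/(2P^2)$.

For (b), minimize $w_2^2$ subject to $w_1=x$, $w_2^3=w_1$, or minimize $w_2^4/4-w_1w_2$ subject to $w_1=x$.
In both problems, $w_2=x^{1/3}$.
Three of the parameters $j\Delta/(2P)$, $0\le j\le2P$, use the same affine map.
No three points on the graph of $x^{1/3}$, $x\ge0$, are collinear.
This gives $c_P>0$ for $\Delta=1$, and the claim follows by scaling.
\qed

\section{Conclusion and future work}\label{sec:conclusion}
Under MPCC--LICQ and MPCC--SSOSC, solution jumps do not limit the order of accuracy of real-time hybrid MPC.
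Two subproblems per sample, together with coarse information that is independent of the sampling rate, give the optimal second-order error across jumps of any size.

The results are asymptotic, and we have not tested the schemes numerically.
The constants come from compactness arguments.
Through $B$ and $N$, they may be exponential in the number of complementarity pairs, so the admissible parameter steps and Hessian errors may be much smaller than those in~\cite{NPD2026}.
Adaptive choices of these constants would be needed in practice.
Parameters at which no local minimizer satisfies MPCC--LICQ, as can happen in contact problems, remain outside the theory.
By Proposition~\ref{prop:lower}(b), second-order bounds for them would have to use additional structure.

\end{document}
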